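# The Critical Boundary of Scalar Field Theory on the Fuzzy Onion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary between the disordered and non-uniform phases of quartic scalar field theory on the fuzzy onion has been known from a fit, $|b|=k_1+k_2\sqrt c$, to simulations with up to twenty layers. We study it analytically, keeping the full kinetic term. For every $c>0$ and every number of layers, we prove that the eigenvalue density of the $N$-th layer near zero is exponentially small in $N$ once $|b|>\frac52+\sqrt{c/\pi}$. For sufficiently large $c$ we prove that the large onion has a sharp transition at
$$|b|=\sqrt{c/\pi}+\tfrac52-\tfrac{25}{3}\sqrt{\pi/c}+O(1/c),$$
where the central density vanishes linearly. The outermost layer has a separate transition, with $\frac{25}3$ replaced by $\frac{13}3$.

## 1 Introduction

If space has a quantum structure at short distances, its coordinates need not commute. Fuzzy spaces realise this possibility with finite matrices. A field theory on such a space is an ordinary matrix integral, so one can ask precisely how the noncommutativity changes its phases.

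The best understood example is the fuzzy sphere [1]. Simulations of its quartic scalar theory show a transition at which the eigenvalue distribution splits in two [2]. Without the kinetic term this transition is exactly solvable [3]. With it, analytical work has relied on multitrace approximations, both on the sphere [4] and on its product with a line [5]. An exact line was recently obtained for a related model with a curvature coupling, with the kinetic term omitted [6].

The fuzzy onion [7, 8] is a three-dimensional space made of coupled fuzzy spheres. Hrmo, Kováčik and Tekel [9] simulated its scalar theory, with mass parameter $b\le0$ and quartic coupling $c$. They measured the *central support*, the fraction of eigenvalues near zero, and found that it almost never vanishes. They therefore defined a critical boundary by linear extrapolation and fitted it by $|b|=k_1+k_2\sqrt c$. Eigenvalues moving between the wells left the transition blurred.

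Here we prove two results about this boundary. Theorem 1 is an explicit bound, valid at all couplings and sizes, which shows that a gap is open for $|b|>\frac52+\sqrt{c/\pi}$. Theorem 2 shows that at large $c$ the transition is sharp and approaches this curve, so both constants are asymptotically exact. It also gives the next term, justifies the linear extrapolation and separates a surface transition from the bulk one.

Several of our tools are borrowed. Theorem 1 adapts the Bernstein–Walsh estimate for weighted polynomials [10]. Passing to a log-concave Hubbard–Stratonovich field is an idea used by Bauerschmidt and Bodineau for spin systems [11]. Guionnet and Shlyakhtenko used diffusions to construct limits of locally convex matrix models [12], and Figalli and Guionnet treated weakly coupled matrices by integrating out their angles [13]. In our case the potential is not convex, the number of matrices grows, and the estimates must hold across the transition.

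Sections 2 and 3 describe the model. Section 4 reduces each layer to a one-matrix problem, and Section 5 contains the two theorems. One convergence argument is placed in Appendix A.

## 2 The Fuzzy Sphere

Let $L_i$ generate the $N$-dimensional irreducible representation of $su(2)$. Fields are Hermitian $N\times N$ matrices. We write $\tau=N^{-1}\operatorname{tr}$, $\|X\|_2^2=\tau X^2$, and $\|X\|$ for the operator norm. The Laplacian on a sphere of radius $N$ is
$$AX=\frac1{N^2}\sum_i[L_i,[L_i,X]]=\frac{N^2-1}{2N^2}X-\frac2{N^2}\sum_iL_iXL_i. \tag{2.1}$$
Its eigenvectors are the Hermitian polarisation tensors $e^N_{lm}$, $0\le l<N$. We take them with the standard phases and orthonormal for $N\operatorname{tr}XY$. The eigenvalues $l(l+1)/N^2$ have multiplicity $2l+1$, so they become uniformly distributed on $[0,1]$ as $N\to\infty$. For a rank-one projector $P$, (2.1) gives
$$\operatorname{tr}(P\,AP)\le\tfrac12. \tag{2.2}$$

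We will compare with the pure matrix model, whose weight is $e^{-N\operatorname{tr}V_t(X)}$ with
$$V_t(x)=\tfrac14x^4-\tfrac t2x^2.$$
Its limiting density splits at $t=2$ [3]. We denote the second moment of this density by $\sigma(t)$. In particular $\sigma(2)=2$.

## 3 The Fuzzy Onion Model

A field on an onion with $M$ layers is $\Psi=(\Phi_1,\dots,\Phi_M)$, where $\Phi_N$ has size $N$. Put
$$\langle X,Y\rangle=\sum_{N=1}^MN\operatorname{tr}X_NY_N.$$
Let $Te^N_{lm}=e^{N+1}_{lm}$ for $N<M$, and let $T$ vanish on the last layer. We set the layer spacing and the kinetic coefficient to one. In this basis the radial Laplacian of [7, eq. (27)], with its Dirichlet boundary condition, is $T+T^*-2$. The kinetic operator and the action are
$$K=2+A-T-T^*,\qquad 0\le K\le5, \tag{3.1}$$
$$S=4\pi\langle\Psi,K\Psi\rangle+4\pi\sum_NN\operatorname{tr}\big(b\,\Phi_N^2+c\,\Phi_N^4\big). \tag{3.2}$$

Two conventions need a comment. First, we choose signs so that the angular and radial energies are both nonnegative. The opposite radial sign only shifts $b$ by $-4$, after $\Phi_N\to(-1)^N\Phi_N$. Second, [9] mentions a rescaling by the inverse squared radius, meant to give all terms the same order in $N$. In (3.2) the factor $N^{-2}$ in $A$ achieves this, and we apply no second factor.

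Define
$$X_N=(16\pi c)^{1/4}\Phi_N,\qquad \epsilon=2\sqrt{\pi/c},\qquad t=-\epsilon\big(b+\tfrac52\big). \tag{3.3}$$
Then
$$S=\sum_NN\operatorname{tr}V_t(X_N)+\tfrac\epsilon2\big\langle X,(K-\tfrac52)X\big\rangle, \tag{3.4}$$
and $t>2$ is equivalent to $-b>\frac52+\sqrt{c/\pi}$.

By the *limit at depth* $k\in\{0,1,\dots,\infty\}$ we mean $N\to\infty$ with $M-N\to k$. The outermost layer has depth $0$ and the bulk has depth $\infty$.

## 4 Analytical setup

This section is needed only for Theorem 2. Throughout it, $-1\le t\le3$ and $\epsilon$ is sufficiently small. Constants $C$, and those in $O(\cdot)$, are independent of $M,N,k,t,\epsilon$.

Put $Q=6-K=4-A+T+T^*$ and $\tilde t=t-\frac72\epsilon$, so that $1\le Q\le6$. Up to a constant, $e^{-S}$ is the integral over Hermitian sources $B=(B_1,\dots,B_M)$ of
$$\exp\Big(-\sum_NN\operatorname{tr}V_{\tilde t}(X_N)+\langle B,X\rangle-\tfrac1{2\epsilon}\langle B,Q^{-1}B\rangle\Big). \tag{4.1}$$
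Given $B$, the layers are independent, with partition functions
$$Z_N(B_N)=\int dX\,e^{-N\operatorname{tr}(V_{\tilde t}(X)-B_NX)}.$$

### 4.1 One layer in a weak source

We drop the layer index on matrices. Let $Z_N^R$ be the same integral restricted to $\|X\|\le R$.

**Lemma 1.** *There is $R\ge3$ such that, for $\|B\|\le1$ and every Hermitian $H$,*
$$Z_N(B+H)\le(1+e^{-N})^N\,e^{N\operatorname{tr}H^2}\,Z_N^R(B+H).$$

*Proof.* Fix the eigenvectors of $X$ and all but one of its unordered eigenvalues. The remaining one, with eigenvector $u$, has weight
$$q(x)^2e^{-N(V_{\tilde t}(x)-(\beta+h)x)},$$
where $q$ is a polynomial of degree $N-1$, $|\beta|\le1$ and $h=u^*Hu$. Expansion in Legendre polynomials gives $q(x)^2\le C^N(1+|x|)^{2N}\int_{-1}^1q^2$. The mass of $|x|>R$, divided by that of $[-1,1]$, is therefore at most
$$C^N\int_{|x|>R}(1+|x|)^{2N}e^{-N\left(V_{\tilde t}(x)-|x|-|h|(1+|x|)\right)}dx.$$
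Since $|h|(1+|x|)\le h^2+\frac14(1+|x|)^2$, this is at most $e^{Nh^2-N}$ for large $R$. Restricting this eigenvalue to $[-R,R]$ thus costs at most a factor $(1+e^{-N})e^{Nh^2}$. Repeat for each eigenvalue and use $\sum_u(u^*Hu)^2\le\operatorname{tr}H^2$. ∎

We fix this $R$. For the angular integral we use the known expansion of the Harish-Chandra–Itzykson–Zuber integral; see [14, Theorem 5 and Remark 2], [15, Sections 2 and 3], and also [16]. Write $x_i=\tau X^i$ and $y_i=\tau B^i$. There is $r_0>0$ such that, uniformly for $\|X\|\|B\|\le r_0$,
$$\log\int_{U(N)}dU\,e^{N\operatorname{tr}UXU^*B}=N^2I+I_1+O(N^{-2}). \tag{4.2}$$
Each of $I$ and $I_1$ is an $N$-independent series over pairs of partitions,
$$\sum_{d\ge1}\sum_{\alpha,\beta\vdash d}c_{\alpha\beta}\prod_ix_{\alpha_i}\prod_jy_{\beta_j},\qquad \sum_{\alpha,\beta\vdash d}|c_{\alpha\beta}|\le C^d.$$
The error is uniform because the expansion holds along every sequence of matrices obeying the norm bound. When all odd moments vanish [17],
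$$I=\tfrac12x_2y_2+\tfrac14\big[(x_4-2x_2^2)(y_4-2y_2^2)-x_2^2y_2^2\big]+(\text{terms with }d\ge6). \tag{4.3}$$

For $\|X\|\le R$ and $\|B\|\le\delta$, the sequences
$$m_i=x_i/(2R)^i,\qquad n_i=y_i/(2\delta)^i$$
lie in the unit ball of $\ell^2$. On the product of two such balls, $I(m,n)$, $I_1(m,n)$ and their first three derivatives are bounded by $C\delta$, with $C$ independent of small $\delta$. We fix $\delta\le\min(1,r_0/R)$ so that this bound is at most $\frac18$.

Let $\hat{\mathbb P}_n$ be the law on $\|X\|\le R$ with weight
$$\exp\big(-N\operatorname{tr}V_{\tilde t}(X)+N^2I(m,n)+I_1(m,n)\big),$$
and let $\hat Z_N(n)$ be its normalisation. For $w\in\ell^2$, let $\mathsf m(w)$ be the moment sequence $m$ of the equilibrium measure on $[-R,R]$ in the potential $V_{\tilde t}(x)-\sum_iw_i(x/2R)^i$.

**Lemma 2.** *The equation*
$$\bar m=\mathsf m\big(\nabla_mI(\bar m,n)\big) \tag{4.4}$$
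*has a unique solution $\bar m(n)$, which is Lipschitz in $(n,\tilde t)$. If $n_N\to n$, then $m\to\bar m(n)$ in probability under $\hat{\mathbb P}_{n_N}$. The gradient $\gamma_N=N^{-2}\nabla_n\log\hat Z_N$ is bounded and Lipschitz in $(n,\tilde t)$, uniformly in $N$, and converges to $\nabla_nI(\bar m,n)$.*

*Proof.* Let $\mathbb P_w$ be the one-matrix model on $\|X\|\le R$ in the potential just given. Its eigenvalues are determinantal, with a Christoffel–Darboux kernel $\mathcal C_N$. As in [18],
$$\operatorname{Var}_w(\operatorname{tr}f(X))=\tfrac12\iint(f(x)-f(x'))^2\,\mathcal C_N(x,x')^2\le R^2\|f\|_{\rm Lip}^2.$$
Indeed, $\frac12\iint(x-x')^2\mathcal C_N^2$ is the square of a recurrence coefficient, and that coefficient is at most $R$. This holds for every potential, including critical ones.

Applying the bound to all tilts of $\mathbb P_w$ shows that $N(m_i-\mathbb E_wm_i)$ is sub-Gaussian with variance parameter $i^24^{-i}$. These parameters sum to $20/27<1$. By convexity of the exponential,
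$$\mathbb E_w\exp\big(\tfrac14N^2|m-\mathbb E_wm|^2\big)\le\sqrt2. \tag{4.5}$$

The map $\mathsf m_N(w)=\mathbb E_wm$ has derivative $N^2\operatorname{Cov}_w(m)$, so it is 1-Lipschitz. It tends to $\mathsf m$ by the usual convergence to the equilibrium measure [18]. Thus (4.4) and its analogue with $\mathsf m_N$ are fixed point equations for contractions, and their solutions satisfy $\bar m_N\to\bar m$. The solutions are uniformly Lipschitz in $(n,\tilde t)$, because a change of $\tilde t$ only shifts $w_2$.

Take $w=\nabla_mI(\bar m_N,n)$, so that $\mathbb E_wm=\bar m_N$. By Taylor's theorem, $d\hat{\mathbb P}_n/d\mathbb P_w\propto e^{\mathcal R}$ with
$$|\mathcal R|\le\tfrac18\big(1+N^2|m-\bar m_N|^2\big).$$
Jensen's inequality bounds $\mathbb E_we^{\mathcal R}$ from below, and (4.5) then gives $\hat{\mathbb E}_n|m-\bar m_N|^2\le CN^{-2}$. This proves the convergence of $m$ and of $\gamma_N=\hat{\mathbb E}_n\nabla_n(I+N^{-2}I_1)$.

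Finally, each derivative of $\gamma_N$ is a bounded expectation plus $N^2$ times a covariance of Lipschitz functions of $m$. It is therefore bounded. ∎

### 4.2 A convex model for the sources

Choose a smooth, odd, compactly supported $\chi$ with $|\chi|\le\delta$ and $\chi(y)=y$ for $|y|\le\delta/2$. Put $\psi(y)=\Gamma(|y|-\delta/4)_+^2$, with $\Gamma$ so large that
$$\psi(y)\ge(y-\chi(y))^2+R\,|y-\chi(y)|.$$
Define
$$F_N(B)=\log\hat Z_N\big(n(\chi(B))\big)+N\operatorname{tr}\psi(B).$$
Apply Lemma 1 with source $\chi(B)$ and $H=B-\chi(B)$. Using $|\operatorname{tr}HX|\le R\operatorname{tr}|H|$ and (4.2), we obtain
$$\begin{aligned}\log Z_N(B)&\le F_N(B)+CN^{-2}&&\text{for all }B,\\ \log Z_N(B)&\ge F_N(B)-CN^{-2}&&\text{for }\|B\|\le\delta/4.\end{aligned} \tag{4.6}$$

The function $F_N$ is even. Its gradient for the product $N\operatorname{tr}XY$ is $G_N(B)=g(B)$, where
$$g(y)=\psi'(y)+\sum_i\gamma_{N,i}\big(n(\chi(B))\big)\,\frac d{dy}\Big(\frac{\chi(y)}{2\delta}\Big)^i. \tag{4.7}$$
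A Lipschitz function of a Hermitian matrix is Lipschitz for $\|\cdot\|_2$, with the same constant. Lemma 2 therefore gives a constant $\Lambda$, independent of $N$ and $\epsilon$, with
$$\|G_{N,t}(B)-G_{N,t'}(B')\|_2\le\Lambda\big(\|B-B'\|_2+|t-t'|\big). \tag{4.8}$$
From now on $\vartheta:=7\Lambda\epsilon\le\frac12$ and $30\sqrt\epsilon\le\delta/4$.

Let $\tilde{\mathbb P}$ be the law of all the sources with weight
$$\exp\Big(-\tfrac1{2\epsilon}\langle B,Q^{-1}B\rangle+\sum_NF_N(B_N)\Big).$$

**Lemma 3.** *We have $\tilde{\mathbb P}(\|B_N\|>30\sqrt\epsilon)\le e^{-4N}$. The law of $B$ under (4.1) is at most $C\,\tilde{\mathbb P}$.*

*Proof.* By (4.8), the action of $\tilde{\mathbb P}$ is uniformly convex, with constant at least $1/(6\epsilon)-\Lambda\ge1/(12\epsilon)$. For a unit vector $u$, the variable $u^*B_Nu$ is centred and has Lipschitz constant $N^{-1/2}$. Gaussian concentration [19, Section 4.4], together with a $\frac14$-net of at most $81^N$ unit vectors, gives
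$$\tilde{\mathbb P}(\|B_N\|>2r)\le2\cdot81^Ne^{-Nr^2/(24\epsilon)}. \tag{4.9}$$
Taking $r=15\sqrt\epsilon$ proves the first claim.

Hence, with $\tilde{\mathbb P}$-probability at least $\frac12$, every layer has $\|B_N\|\le\delta/4$. The errors in (4.6) are summable over $N$. Its first line bounds the true weight from above, and its second line bounds the true normalisation from below, both up to constants independent of $M$. ∎

Convergence in probability under $\tilde{\mathbb P}$ therefore carries over to the original model.

### 4.3 The limit of many layers

**Lemma 4.** *At depth $k$, the eigenvalue distribution of $B_N$ converges in probability to a deterministic even measure $\nu_k$ supported in $|y|\le30\sqrt\epsilon$. Its moment sequence $n^{(k)}$ satisfies*
$$|n^{(k)}|\le C\epsilon,\qquad|n^{(k)}(t)-n^{(k)}(t')|\le C\epsilon|t-t'|,\qquad|n^{(k)}-n^{(\infty)}|\le C\epsilon\,\vartheta^{k+1}.$$

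*Proof.* Write $G=(G_1,\dots,G_M)$. The measure $\tilde{\mathbb P}$ is the invariant law of the diffusion
$$dB=(-B+\epsilon QG(B))\,du+\sqrt{2\epsilon Q}\,d\mathsf w,$$
where $\mathsf w$ is a standard Brownian motion. The stationary solution satisfies
$$B(u)=\sqrt\epsilon\,\xi(u)+\epsilon\int_0^\infty e^{-v}\,QG(B(u-v))\,dv, \tag{4.10}$$
where $\xi$ is the centred Gaussian process with covariance $e^{-|u-u'|}Q$.

Use the norm $[\![B]\!]=\sup_{N,u}(\mathbb E\|B_N(u)\|_2^2)^{1/2}$. In it, $4-A$, $T$ and $T^*$ have norms at most $4$, $1$ and $2$, and $[\![\xi]\!]\le2$. The right side of (4.10) is thus a contraction with constant $\vartheta$. Since $G(0)=0$, its iterates starting from $B^{(0)}=\sqrt\epsilon\,\xi$ obey
$$[\![B-B^{(j)}]\!]\le4\sqrt\epsilon\,\vartheta^{j+1}. \tag{4.11}$$

Appendix A shows that the eigenvalue distribution of each $B_N^{(j)}$ has a deterministic limit. By (4.11), so does that of $B_N$. The limit is even by the symmetry of $\tilde{\mathbb P}$, and Lemma 3 bounds its support. These two facts give the first estimate.

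Using the same noise for $t$ and $t'$, (4.8) gives $[\![B_t-B_{t'}]\!]\le C\epsilon|t-t'|$. This gives the second estimate.

Since $Q$ couples only adjacent layers, the law of $B_N^{(k)}$ is the same for all $M\ge N+k$. By (4.11), the Wasserstein distance between $\nu_k$ and $\nu_\infty$ is at most $8\sqrt\epsilon\,\vartheta^{k+1}$. Their first moments vanish and their supports have size $O(\sqrt\epsilon)$, which gives the third estimate. ∎

## 5 Phases and the critical boundary

### 5.1 Central support at arbitrary coupling

The first result needs neither a small parameter nor a limit. Let $\rho_{N,M}$ be the mean eigenvalue density of $X_N$, normalised to one.

**Theorem 1.** *Let $c>0$ and $1\le N\le M$. If $s=t-3x^2>2$, then*
$$\rho_{N,M}(x)\le\frac1\pi\sqrt{\frac s{s^2-4}}\;e^{-N\kappa(s)},\qquad\kappa(s)=\frac12\int_2^s\sqrt{u^2-4}\,du. \tag{5.1}$$

*Proof.* Condition on the other layers, on the eigenvectors of $X_N$, and on all its unordered eigenvalues $\lambda_j$ except one. Let $P$ be the projector belonging to the remaining eigenvalue. The kinetic part of (3.4) is a quadratic polynomial in that eigenvalue. By (2.2), its leading coefficient is
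$$\tfrac12N\epsilon\big(\operatorname{tr}(P\,AP)-\tfrac12\big)\le0.$$
The conditional density is therefore
$$p(x)\propto\prod_{j=1}^{N-1}(x-\lambda_j)^2\,e^{-N(V_{t'}(x)-\beta x)},\qquad t'\ge t,$$
for some real $\beta$. We remove $\beta$ by averaging $\log p$ over a symmetric shift.

Put $r=\sqrt{s^2-4}$ and $\ell=\log\frac{s+r}2$. Let
$$\zeta=\pm\,r\,(s+2\cos\theta)^{-1/2},$$
with a fair sign and an independent uniform $\theta\in[0,\pi]$. We use the elementary integrals
$$\mathbb E\log(s+2\cos\theta)=\ell,\qquad\mathbb E\log|u+2\cos\theta|\ge0\quad(u\in\mathbb R). \tag{5.2}$$
Differentiating the first in $s$ gives $\mathbb E\zeta^2=r$ and $\mathbb E\zeta^4=rs$. Consequently
$$\mathbb EV_{t'}(x+\zeta)-V_{t'}(x)\le\mathbb EV_s(\zeta)=-\tfrac14rs.$$
For real $d\ne0$, symmetry and (5.2) give
$$\mathbb E\log(d+\zeta)^2=\mathbb E\log|d^2-\zeta^2|=\mathbb E\log\frac{d^2\,|s-r^2/d^2+2\cos\theta|}{s+2\cos\theta}\ge\log d^2-\ell.$$
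We may assume $p(x)>0$. Taking $d=x-\lambda_j$ and summing, we find
$$\mathbb E\log p(x+\zeta)\ge\log p(x)-(N-1)\ell+\tfrac14Nrs.$$

The density $\omega$ of $\zeta$ has entropy
$$-\mathbb E\log\omega(\zeta)=\log2\pi+\mathbb E\log|d\zeta/d\theta|=\log(\pi r)-\tfrac32\ell.$$
Since $\int p=1$, Jensen's inequality gives $\mathbb E\log p(x+\zeta)\le\mathbb E\log\omega(\zeta)$. Hence
$$p(x)\le\frac{e^{\ell/2}}{\pi r}\,e^{-N(rs/4-\ell)}.$$
Now $e^\ell\le s$. Also, $rs/4-\ell$ vanishes at $s=2$ and has derivative $r/2$, so it equals $\kappa(s)$. Averaging over the conditioning proves (5.1). ∎

The coupling between layers entered only through $\beta$. If the kinetic term on layer $N$ is multiplied by any $a_N\ge0$, the same proof applies with $\frac52$ in (3.3) replaced by $\frac52a_N$.

Suppose that $t>2$ and $0<3\eta^2<t-2$. Summing (5.1) over the layers shows that the expected *number* of eigenvalues of the whole onion in $[-\eta,\eta]$ is bounded independently of $M$. The central support is therefore $O(M^{-2})$, and large layers contribute exponentially little to it.

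The bound also limits the dynamical transitions of [9]. Consider the exact Hamiltonian flow in equilibrium, with standard Gaussian momenta conjugate to $X$. At any time, the velocity of an eigenvalue is standard normal given $X$. A crossing of $[-\eta,\eta]$ requires a path of length $2\eta$ inside that interval. The expected number of crossings per unit time on layer $N$ is thus at most
$$\frac N{2\eta}\sqrt{\frac2\pi}\int_{-\eta}^\eta\rho_{N,M}(x)\,dx,$$
which is exponentially small in $N$.

### 5.2 The effective potential of a layer

We return to the assumptions of Section 4. With probability tending to one, $\|B_N\|\le\delta$. Given such a source, Lemma 1 with $H=0$ shows that $\|X_N\|\le R$ except with probability at most $Ne^{-N}$. By (4.2), the eigenvalues then have the same law as under $\hat{\mathbb P}_{n(B_N)}$, up to a factor $1+O(N^{-2})$.

Lemmas 2 and 4 now identify the limit at depth $k$. The eigenvalue distribution of $X_N$ converges in probability to the equilibrium measure on $[-R,R]$ of
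$$\mathcal V_k(x)=V_{\tilde t}(x)-\sum_iw_i\,(x/2R)^i,\qquad w=\nabla_mI\big(\bar m(n^{(k)}),n^{(k)}\big). \tag{5.3}$$
This measure and $\mathcal V_k$ are even, because $\nu_k$ is even and the solution of (4.4) is unique.

**Lemma 5.** *On the complex disc $|x|\le\frac32R$, the difference $\mathcal V_k-V_t$ and its Lipschitz constant in $t$ are $O(\epsilon)$. Moreover,*
$$\mathcal V_k=V_{t+d_k\sigma(t)\epsilon^2}+O(\epsilon^3),\qquad d_0=\tfrac{13}{12},\qquad d_k=\tfrac{25}{12}\quad(k\ge1). \tag{5.4}$$

*Proof.* Since $I(m,0)=0$, both $\nabla_mI$ and $\nabla_m^2I$ are $O(|n|)$. The first claim follows from Lemmas 2 and 4. The same lemmas give $x_2=\sigma(t)+O(\epsilon)$ at every depth.

We next compute the moments $y_2$ and $y_4$ of $\nu_k$. Let $\Pi_N$ project onto layer $N$, and let $\operatorname{Tr}$ be the trace on the space of fields. Integration by parts under $\tilde{\mathbb P}$ gives
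$$\mathbb E\,\tau B_N^2=\epsilon N^{-2}\operatorname{Tr}(\Pi_NQ)+\epsilon\,\mathbb E\,\tau\big(B_N\,(QG(B))_N\big).$$
For $|y|\le30\sqrt\epsilon$, the function (4.7) converges to
$$\sum_ii\,\frac{\partial I}{\partial y_i}\,y^{i-1}=\sigma(t)\,y+O(\epsilon^{3/2}).$$
Here we used (4.3) and the vanishing of the terms with odd $i$, which follows from parity.

By (4.11) with $j=0$, in the limit we may replace $B$ by $\sqrt\epsilon\,\xi$ and $G(B)$ by $\sigma(t)\sqrt\epsilon\,\xi$ on layer $N$ and its neighbours. The root mean square errors are $O(\epsilon^{3/2})$, and (4.9) controls the tails. Thus
$$y_2=\lim N^{-2}\Big(\epsilon\operatorname{Tr}(\Pi_NQ)+\sigma(t)\epsilon^2\operatorname{Tr}(\Pi_NQ^2)\Big)+O(\epsilon^3).$$
The diagonal block of $Q$ is $4-A$, with limiting mean $\frac72$. That of $Q^2$ is $(4-A)^2+TT^*+T^*T$. Its first term contributes $\int_0^1(4-u)^2du=\frac{49}4+\frac1{12}$, and each neighbouring layer contributes $1$. The outermost layer has only one neighbour. Therefore
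$$y_2=\tfrac72\epsilon+\sigma(t)\big(\tfrac{49}4+d_k\big)\epsilon^2+O(\epsilon^3). \tag{5.5}$$

For $y_4$, apply Wick's theorem to $\mathbb E\,\tau\xi_N^4$. By rotation invariance $\mathbb E\xi_N^2$ is scalar, so each of the two planar pairings tends to $(\frac72)^2$. By (2.1), the covariance is a sum of four left–right multiplications by bounded matrices, so the crossing pairing is $O(N^{-2})$. Both $B_N$ and $\sqrt\epsilon\,\xi_N$ obey (4.9). Together with (4.11) this gives
$$y_4-2y_2^2=O(\epsilon^3).$$

The terms of $I$ with $d\ge6$ contribute $O(\epsilon^3)$ to (5.3), since $|y_i|\le(30\sqrt\epsilon)^i$. Differentiating (4.3), we find
$$\mathcal V_k=V_{\tilde t}-\tfrac12(y_2-x_2y_2^2)\,x^2+O(\epsilon^3).$$
By (5.5), $y_2-x_2y_2^2=\frac72\epsilon+d_k\sigma(t)\epsilon^2+O(\epsilon^3)$. Since $\tilde t=t-\frac72\epsilon$, this proves (5.4). ∎

### 5.3 The bulk and surface transitions

**Theorem 2.** *There is $c_0$ such that, for each $c\ge c_0$ and each depth $k$, there is a critical value $t_k$ with the following properties. For $-1\le t\le3$, the eigenvalue distribution of $X_N$ converges in probability to an even continuous density $\rho_k$, and:*

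1. *For $t<t_k$ the support is one interval, $\rho_k(0)>0$, and*
$$\rho_k(0)=\frac{t_k-t}{2\pi}\big(1+O(\epsilon+t_k-t)\big).$$
2. *For $t>t_k$ the support is two intervals, separated by a gap $|x|<\sqrt\alpha$ with $\alpha=(t-t_k)(1+O(\epsilon))$.*
3. *The critical values satisfy*
$$t_k=2-2d_k\epsilon^2+O(\epsilon^3),\qquad|t_k-t_\infty|\le(C\epsilon)^{k+2}.$$

*The distribution of all eigenvalues of the onion converges in probability to $\rho_\infty$.*

*Proof.* Convergence at each depth was shown in Section 5.2. It holds along every sequence of $(N,M)$ with that depth. All but a vanishing fraction of the eigenvalues lie on layers with both $N$ and $M-N$ large, which proves the last statement.

We use the standard substitution $z=x^2$, as in [6]. The image of the equilibrium measure minimises
$$\int v\,d\mu-\iint\log|z-z'|\,d\mu\,d\mu$$
on $[0,R^2]$, where $v(z)=2\mathcal V_k(\sqrt z)$. By Lemma 5,
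$$v'(z)=z-t+e_t(z),$$
where $e_t$ is analytic on $|z|\le2R^2$, and its size and its Lipschitz constant in $t$ are $O(\epsilon)$. In particular, both $v(z)$ and $zv'(z)$ are strictly convex on $[-R^2,R^2]$.

Write $[f]_{\alpha,\beta}$ for the mean of $f$ in the arcsine distribution on $[\alpha,\beta]$. First minimise on $[-R^2,R^2]$, without the wall at zero. For a convex potential the support is an interval, with interior endpoints determined by [10, Chapter IV]
$$[v']_{\alpha,\beta}=0,\qquad[zv']_{\alpha,\beta}=2. \tag{5.6}$$
For $e_t=0$ the solution is $(\alpha,\beta)=(t-2,t+2)$, and it is nondegenerate. By the implicit function theorem, $\alpha(t)-(t-2)$ has size and Lipschitz constant $O(\epsilon)$. So $\alpha$ is strictly increasing and has exactly one zero, which we call $t_k$. For $t\ge t_k$ this minimiser already lies in $[0,R^2]$. This proves statement 2.

For $t<t_k$ the wall is active. Define $\beta_*(t)$ by $[zv']_{0,\beta_*}=2$, and put
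$$h(z)=\Big[\frac{zv'(z)-z'v'(z')}{z-z'}\Big]_{0,\beta_*},\qquad D(t)=h(0)=[v']_{0,\beta_*},$$
where the mean is over $z'$. For $e_t=0$,
$$\beta_*=\tfrac23\big(t+\sqrt{t^2+12}\big),\qquad D=\tfrac13\big(\sqrt{t^2+12}-2t\big). \tag{5.7}$$
The corrections again have size and Lipschitz constant $O(\epsilon)$. The derivative of the unperturbed $D$ is at most $-\frac13$, so $D$ is strictly decreasing. Setting $\alpha=0$ in (5.6) shows that $D(t_k)=0$.

Thus $h(0)>0$ for $t<t_k$. Also, $h$ is increasing because $zv'$ is convex. The one-cut solution
$$\rho_k(x)=\frac1{2\pi}\,h(x^2)\sqrt{\beta_*-x^2}$$
is therefore positive inside its support. Positivity of $h$ beyond $\beta_*$ gives the variational inequality outside the support, so this is the equilibrium density. At $t=2$, (5.7) gives $\beta_*=4$ and $D'=-\frac12$. Statement 1 follows.

Finally, (5.4) and (5.6) give
$$\alpha(t)=t+d_k\sigma(t)\epsilon^2-2+O(\epsilon^3).$$
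Since $\sigma$ is Lipschitz and $\sigma(2)=2$, this yields the expansion of $t_k$. By Lemma 4, $\mathcal V_k-\mathcal V_\infty=O(\epsilon\vartheta^{k+1})$. The same bound then holds for the difference of the functions $\alpha$, and hence for the difference of their zeros. ∎

For $c\ge c_0$, every $b\le0$ has $t\ge-1$, and Theorem 1 gives a gap for all $t>2$. On the whole half-line $b\le0$ there is thus exactly one threshold at each depth. By (3.3),
$$\boxed{\begin{aligned}|b|_{\rm bulk}&=\sqrt{\frac c\pi}+\frac52-\frac{25}3\sqrt{\frac\pi c}+O(c^{-1}),\\[2pt] |b|_{\rm surface}&=\sqrt{\frac c\pi}+\frac52-\frac{13}3\sqrt{\frac\pi c}+O(c^{-1}).\end{aligned}} \tag{5.8}$$

## 6 Discussion

The form $k_1+k_2\sqrt c$ used in [9] consists of the first two terms of the true critical line, with $k_1=\frac52$ and $k_2=1/\sqrt\pi$. It is not exact, since the third term of (5.8) is nonzero. With these constants it bounds the disordered phase at every $c>0$. No smaller $k_2$ gives such a bound, and for this $k_2$ no smaller $k_1$ does.

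The linear extrapolation is also justified at large $c$. Close to the line, the central eigenvalue density of $\Psi$ is $2(\pi c)^{-1/4}(|b|_{\rm bulk}-|b|)$ to leading order. Beyond the curve of Theorem 1, the residual central support and the passage of eigenvalues between the wells are finite-$N$ effects, as [9] suggested they might be.

One surface effect survives the limit. In a window of width $4\sqrt{\pi/c}+O(1/c)$, the bulk has a gap while the outermost layer still has eigenvalues at zero. This is consistent with the observation in [9] that changes of sign often begin on the outermost layer, although we have not proved a dynamical link.

We have not computed $c_0$, and we do not claim that (5.8) is numerically accurate at the couplings simulated in [9]. Theorem 1 has no such restriction. It does not distinguish the two ordered phases, and the uniform phase boundary is outside the scope of this paper. The position of the critical line at small $c$ remains open.

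## A A note on the large $N$ limit of the iterates

We prove that the eigenvalue distribution of $B_N^{(j)}$ has a deterministic limit when $j$ and $\min(M-N,j)$ are fixed. Its law is unchanged if $Q$ is compressed to the layers within distance $j$ of $N$. We work on this window.

Realise layer $N$ as the states of two oscillators $a_1,a_2$ with $N-1$ quanta. Consider the layer projections, the matrices $L_i/N$, and the compressions of $a_\alpha/\sqrt N$ and $a_\alpha^*/\sqrt N$ to the window. They are uniformly bounded. Normalised traces of words in them converge, being Riemann sums in the occupation number basis.

Call a sequence of random fields *regular* if it can be approximated arbitrarily well, in $\limsup_N\mathbb E\|\cdot\|_2^2$, by fixed polynomials in these matrices and in independent GUE matrices. By asymptotic freeness [19, Theorem 5.4.5], each layer of a regular field has a deterministic limiting eigenvalue distribution. It suffices to show that the iterates are regular.

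Regularity is preserved by linear combinations, by uniform mean square limits, and by $A$, in view of (2.1). It is preserved by Lipschitz functions of a layer, by polynomial approximation and the tail bound for GUE norms. It is also preserved by $G$, since for a regular argument the coefficients in (4.7) converge to constants by Lemma 2.

The shift $T$ is not a polynomial map and needs a separate argument. Put $JX=\sum_\alpha a_\alpha^*Xa_\alpha$. This maps layer $N$ to layer $N+1$ and commutes with rotations. The oscillator relations give
$$J(L_+^l)=(N-l)L_+^l,\qquad\sum_\alpha a_\alpha(JX)a_\alpha^*=\big(N(N+1)-N^2A\big)X.$$
The first identity fixes the sign of $J$ on each multiplet, and the second fixes its magnitude. Thus
$$J=\sqrt{N(N+1)}\;T\,(1+N^{-1}-A)^{1/2}.$$
For a polynomial $p$, let $\Delta=T-Jp(A)/\sqrt{N(N+1)}$ on layer $N$. Then
$$N^{-2}\operatorname{Tr}\Delta^*\Delta\longrightarrow\int_0^1\big(1-\sqrt{1-u}\;p(u)\big)^2du,$$
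and the right side can be made arbitrarily small. If $Y$ is centred and its covariance for $\langle\cdot,\cdot\rangle$ is bounded, then
$$\mathbb E\|\Delta Y\|_2^2\le CN^{-2}\operatorname{Tr}\Delta^*\Delta.$$
The same holds for $\Delta^*$. Hence $T$, $T^*$ and $Q$ preserve the class of regular centred fields with bounded covariance. So does $Q^{1/2}$, as a uniform limit of polynomials in $Q$.

At finitely many times, $\xi$ is $Q^{1/2}$ applied to linear combinations of independent GUE fields. These values are therefore jointly regular. Suppose that $B^{(i)}$ is regular in the same sense. By (4.8) and induction, $G(B^{(i)}(u))$ is an odd function of the driving white noise, with a Lipschitz constant independent of $N$. It is thus centred, and the Gaussian Poincaré inequality bounds its covariance. It follows that $QG(B^{(i)}(u))$ is regular.

This integrand is bounded and continuous in mean square, uniformly in $N$, again by induction. The integral defining $B^{(i+1)}$ is then a uniform limit of finite Riemann sums. So $B^{(i+1)}$ is regular, which completes the induction. ∎
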